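\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\renewcommand{\Pr}{\mathbb P}

\allowdisplaybreaks

\title{Degree, depth, and the inverse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

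\begin{document}

\begin{abstract}
We determine the least degree for which the inverse theorem for the Gowers $U^k$-norm over $\F_p^n$ holds with classical polynomials. If $k-1=r+(p-1)\ell$ with $0<r<p$, this degree is $rp^\ell$. More generally, for non-classical polynomials of depth at most $j\le\ell$ it is $rp^{\ell-j}+(p-1)j$. We show that an explicit function of $U^k$-norm $1$ has exponentially small correlation with every polynomial below this threshold. This proves a conjecture of Berger, Sah, Sawhney, and Tidor, who asked for such a bound against classical polynomials of degree $k-1$. When $r=1$, and so for every $k$ when $p=2$, our bound is the exact maximum correlation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the inverse theorem of Tao and Ziegler \cite{TZ12}, a bounded function on $\F_p^n$ with large $U^k$-norm correlates with $e^{2\pi iP}$ for some polynomial $P$ of degree at most $k-1$. In low characteristic $P$ is allowed to be non-classical, meaning that its values in $\R/\Z$ may have higher powers of $p$ as denominators. One says that $P$ has depth at most $j$ if, after subtracting a constant, these denominators divide $p^{j+1}$. The classical polynomials are, up to constants, those of depth $0$. (Precise definitions appear in Section~\ref{sec:background}.)

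The need for positive depth was discovered by Green and Tao \cite{GT09} and by Lovett, Meshulam, and Samorodnitsky \cite{LMS11} in the case $p=2$, $k=4$. Berger, Sah, Sawhney, and Tidor \cite{BSST22} showed that classical polynomials of degree $k-1$ suffice if and only if $k\le p+1$. Hatami, Hatami, and Hirst \cite[Section 5]{HHH14} had studied, qualitatively, which depths can be avoided when the degree is held at $k-1$. For $k\ge p+2$, the counterexample in \cite{BSST22} is analyzed with the Ramsey-theoretic method of Alon and Beigel \cite{AB01}, and the resulting correlation bound decays like the reciprocal of an iterated logarithm of $n$. It is conjectured in \cite[Conjecture 1.3]{BSST22} that a bound of $\exp(-\Omega_{p,k}(n))$ is possible, and the authors expect their own example to satisfy it. To our knowledge the conjecture was known only for $p=2$, $k=4$, by \cite{LMS11}.

We prove this conjecture for all $p$ and $k$, and we show that the exponential bound persists up to a much larger degree, which we determine exactly. Given a prime $p$ and an integer $k\ge2$, write
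\begin{equation}\label{eq:parameters}
k-1=r+(p-1)\ell\quad\text{with }0<r<p,\ \ell\ge0,\qquad q=p^{\ell+1},\qquad D_j=rp^{\ell-j}+(p-1)j\quad(0\le j\le\ell).
\end{equation}
Since $D_j-D_{j+1}=(p-1)(rp^{\ell-j-1}-1)$, we have $rp^\ell=D_0\ge D_1\ge\cdots\ge D_\ell=k-1$, and $D_0>k-1$ precisely when $k\ge p+2$. Our first result says that depth can be exchanged for degree.

\begin{theorem}\label{thm:positive}
Let $p$ be a prime, $k\ge2$, $0\le j\le\ell$, and $\delta>0$. There is $\epsilon=\epsilon(p,k,\delta)>0$ with the following property. If $f\colon\F_p^n\to\C$ has $\|f\|_\infty\le1$ and $\|f\|_{U^k}>\delta$, then some polynomial $Q$ of depth at most $j$ and degree at most $D_j$ satisfies
\[|\E_{x\in\F_p^n}f(x)e(-Q(x))|\ge\epsilon.\]
\end{theorem}

This is deduced from the theorem of Tao and Ziegler at the cost of a factor depending only on $p$ and $k$. The case $k=p+1$, $j=0$ is \cite[Theorem 1.1]{BSST22}, and the case $r=1$, $j=\ell-1$ follows from \cite[Lemma 5.2]{HHH14}.

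Our main result is that lowering the degree by one makes Theorem~\ref{thm:positive} fail exponentially. We use the example of \cite{BSST22},
\[f_n(x)=e\bigg(\frac{|x_1|^r+\cdots+|x_n|^r}{q}\bigg),\]
which is the phase of a polynomial of degree $k-1$ and therefore has $\|f_n\|_{U^k}=1$. Set
\[b_a=\Big\lceil\frac{p-a}{r}\Big\rceil\quad(0\le a<r),\qquad \rho=\frac1p\sum_{a=0}^{r-1}\frac{\sin(\pi b_a/q)}{\sin(\pi/q)}.\]

\begin{theorem}\label{thm:main}
Let $p$ be a prime, $k\ge2$, $0\le j\le\ell$, and $n\ge1$. Every polynomial $Q\colon\F_p^n\to\R/\Z$ of depth at most $j$ and degree less than $D_j$ satisfies
\[|\E_{x\in\F_p^n}f_n(x)e(-Q(x))|\le\rho^n\le\Big(1-\frac{8}{pq^2}\Big)^n.\]
If $r=1$, the first inequality is an equality for $Q=0$.
\end{theorem}

Taking $j=0$ and $k\ge p+2$ gives \cite[Conjecture 1.3]{BSST22}, with the degree $k-1$ replaced by $rp^\ell-1$. For instance, when $p=2$ and $k\ge4$, the largest correlation of $f_n$ with a classical polynomial of degree $d$ is exactly $\cos(\pi/2^{k-1})^n$ for every $d<2^{k-2}$, and it is bounded away from zero for $d=2^{k-2}$. In characteristic two, no other choice of function improves the rate at degree $2^{k-2}-1$.

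\begin{theorem}\label{thm:optimal}
Let $k\ge3$ and $\delta>0$. There is $\epsilon=\epsilon(k,\delta)>0$ such that, whenever $f\colon\F_2^n\to\C$ has $\|f\|_\infty\le1$ and $\|f\|_{U^k}>\delta$, some classical polynomial $Q$ of degree less than $2^{k-2}$ satisfies
\[|\E_{x\in\F_2^n}f(x)e(-Q(x))|\ge\epsilon\cos(\pi/2^{k-1})^n.\]
\end{theorem}

Theorem~\ref{thm:main} has no implied constants, so $k$ may grow with $n$. It can thus be compared with the recent breakthrough of Chattopadhyay, Hatami, Lee, Lovett, Tal, and Viola \cite{CHLLTV26}, who proved that an XOR of majorities has correlation $\exp(-\Omega(n/d^2))$ with polynomials of degree $d$. Their function is not itself a counterexample to the classical inverse theorem: an XOR of independent copies of a fixed Boolean function either has degree less than $k$ or has exponentially small $U^k$-norm. For $p=2$ our bound is of the same order in $n$ and $d$, holds for a symmetric function, and is exact. It confirms, for modulus $2^{\ell+1}$ and degree less than $2^\ell$, the conjecture of Ivanov, Pavlovic, and Viola \cite{IPV23} that correlation with mod functions is maximized by symmetric polynomials. In Theorem~\ref{thm:symmetric} we also find the exact distance from the elementary symmetric polynomial $S_{2^\ell}$ to the polynomials of lower degree. The case $\ell=2$ is the function considered in \cite{GT09,LMS11}.

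The proof of Theorem~\ref{thm:main} uses neither Ramsey theory nor the Cauchy--Schwarz inequality. Write the phase of $f_ne(-Q)$ as $F/q$ with $F$ integer-valued. The set on which $F$ lies in a given interval modulo $q$ is cut out by binomial coefficients in $F$, and the top-degree parts of these do not depend on $Q$. A dimension count therefore bounds the size of the set uniformly in $Q$. As $n$ grows, the dimensions obey a discrete heat inequality, whose decay rate is $\rho$.

Bounding a set by the dimension of its space of functions is the method of Smolensky \cite{Smo93}, and it also underlies \cite{CHLLTV26} and the work of Byramji, Dahiya, and Lovett \cite{BDL26} on two Hamming layers whose distance is a power of two. For $p=2$, the ideals we use are closely related to those of modulo $q$ complete wide families, whose Gr\"obner bases were computed by Felszeghy, Heged\H{u}s, and R\'onyai \cite{FHR09}. Our recursion was suggested by the truncated Clebsch--Gordan rule for $\mathrm{SL}_2$. None of these results is needed in the proofs.

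For $r\ge2$ the base $\rho$ is not always best possible. For example, $p=k=3$ gives $\rho=2/3$, while the true base is $3^{-1/2}$. We leave the following open.

\begin{question}
For $r\ge2$, what is the exact exponential rate of the largest correlation of $f_n$ with a classical polynomial of degree less than $rp^\ell$?
\end{question}

\medskip

\textbf{Structure of the paper:} Section~\ref{sec:background} collects definitions and standard facts. Theorem~\ref{thm:positive} is proved in Section~\ref{sec:positive}. Section~\ref{sec:dimension} contains the dimension estimate, which is applied in Section~\ref{sec:necessary} to prove Theorem~\ref{thm:main}. Section~\ref{sec:two} treats Theorem~\ref{thm:optimal} and the polynomials $S_{2^\ell}$.

\medskip

\textbf{Notation:} For $x\in\F_p$, let $|x|$ be its representative in $\{0,\ldots,p-1\}$. Put $e(\theta)=e^{2\pi i\theta}$ and $\U_j=p^{-j}\Z/\Z$; we identify $\F_p$ with $\U_1$ through $x\mapsto|x|/p$. The $p$-adic valuation is $v_p$. An \emph{interval of length $m$} in $\Z/q\Z$, where $0\le m\le q$, is the image of $m$ consecutive integers. All dimensions are over $\F_p$.

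\section{Background on degree and depth}\label{sec:background}

\begin{definition}
For $f\colon\F_p^n\to\C$ put $\partial_hf(x)=f(x+h)\overline{f(x)}$. The \textbf{Gowers norm} of $f$ is given by $\|f\|_{U^k}^{2^k}=\E_{x,h_1,\ldots,h_k}\partial_{h_1}\cdots\partial_{h_k}f(x)$.
\end{definition}

\begin{definition}
For $P\colon\F_p^n\to\R/\Z$ put $\Delta_hP(x)=P(x+h)-P(x)$. We call $P$ a \textbf{polynomial of degree at most $d$} if $\Delta_{h_1}\cdots\Delta_{h_{d+1}}P=0$ for all $h_1,\ldots,h_{d+1}$. It has \textbf{depth at most $j$} if its values lie in one coset of $\U_{j+1}$, and it is \textbf{classical} if they lie in $\U_1$.
\end{definition}

For classical polynomials this is the usual notion of degree. We rely on two results of Tao and Ziegler.

\begin{lemma}[{\cite[Lemma 1.7(iii)]{TZ12}}]\label{lem:basis}
The polynomials $\F_p^n\to\R/\Z$ of degree at most $d$ are exactly the functions
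\[P(x)=\alpha+\sum_{u\ge0}\ \sum_{\substack{\nu\in\{0,\ldots,p-1\}^n\\0<\nu_1+\cdots+\nu_n\le d-(p-1)u}}\frac{c_{\nu,u}|x_1|^{\nu_1}\cdots|x_n|^{\nu_n}}{p^{u+1}}\pmod 1\]
with $\alpha\in\R/\Z$ and $c_{\nu,u}\in\{0,\ldots,p-1\}$. The function $P$ determines $\alpha$ and the $c_{\nu,u}$.
\end{lemma}

Applying the uniqueness statement to $p^{j+1}P$, we see that $P$ has depth at most $j$ if and only if $c_{\nu,u}=0$ for all $u>j$.

\begin{theorem}[{\cite[Theorem 1.10]{TZ12}}]\label{thm:inverse}
For every prime $p$, $k\ge1$, and $\delta>0$ there is $\epsilon_0>0$ such that, whenever $f\colon\F_p^n\to\C$ has $\|f\|_\infty\le1$ and $\|f\|_{U^k}>\delta$, some polynomial $P$ of degree at most $k-1$ satisfies $|\E_xf(x)e(-P(x))|\ge\epsilon_0$.
\end{theorem}

It will be convenient to lift polynomials to the integers. For $a\in\Z$, the binomial coefficients are defined by $(1+t)^a=\sum_s\binom as t^s$ in $\Z[[t]]$. Since $(1+t)^q\equiv1+t^q\pmod p$, for $s<q$ the residue of $\binom as$ modulo $p$ depends only on $a$ modulo $q$. We also have
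\begin{equation}\label{eq:valuation}
v_p\binom cs=v_p(c)-v_p(s)\qquad\text{for }c\ne0\text{ and }1\le s\le p^{v_p(c)},
\end{equation}
because $\binom cs=\frac cs\prod_{0<i<s}\frac{c-i}{i}$ and $v_p(c-i)=v_p(i)$ for these $i$.

\begin{definition}
For $d\ge0$, let $\cP_d$ be the group of functions $\F_p^n\to\Z$ of the form $x\mapsto G(|x_1|,\ldots,|x_n|)$, where $G$ is a rational polynomial of degree at most $d$ with $G(\Z^n)\subseteq\Z$.
\end{definition}

Clearly $\cP_d\cP_{d'}\subseteq\cP_{d+d'}$, and $G\in\cP_d$ implies $\binom Gs\in\cP_{sd}$.

\begin{lemma}\label{lem:lift}
If $G\in\cP_d$ and $u\ge0$, then $G/p^{u+1}$ is a polynomial of degree at most $d+(p-1)u$. In particular, $G\bmod p$ is a classical polynomial of degree at most $d$.
\end{lemma}

\begin{proof}
The function $G$ is an integer combination of products $\prod_i\binom{|x_i|}{\nu_i}$ with $\sum_i\nu_i\le d$. Such a product vanishes if some $\nu_i\ge p$, and otherwise its denominator is prime to $p$. So $G$ agrees modulo $p^{u+1}$ with an integer combination of monomials $\prod_i|x_i|^{\nu_i}$ having all $\nu_i<p$ and $\sum_i\nu_i\le d$. Now apply Lemma~\ref{lem:basis}.
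\end{proof}

\section{Polynomials of bounded depth for the \texorpdfstring{$U^k$}{Uk}-inverse theorem}\label{sec:positive}

By Lucas's theorem, the base $p$ digits of an integer $F$ are the residues of $\binom F{p^u}$ modulo $p$. We will recover $F$ from fewer of these binomial coefficients by reading them modulo $p^{j+1}$. To keep track of degrees, let $\cA_d$ be the group of finite sums
\[\cA_d=\sum_{u\ge0}p^u\,\cP_{d+(p-1)u}.\]
Then $\cA_d\cA_{d'}\subseteq\cA_{d+d'}$. By Lemma~\ref{lem:lift}, if $F\in\cA_d$ then $F/p^{j+1}$ has degree at most $d+(p-1)j$.

\begin{lemma}\label{lem:binomial}
If $d\ge1$ and $F\in\cA_d$, then $\binom Fm\in\cA_{md}$ for all $m\ge0$.
\end{lemma}

\begin{proof}
The power series whose coefficient of $t^m$ lies in $\cA_{md}$ for every $m$ are closed under multiplication. Since $(1+t)^{F+F'}=(1+t)^F(1+t)^{F'}$, we may assume that $F=p^uG$ with $G\in\cP_{d+(p-1)u}$. Then
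\[(1+t)^F=\sum_{s\ge0}\binom Gs\big((1+t)^{p^u}-1\big)^s,\]
so $\binom Fm$ is a sum of terms $\binom Gs\prod_{a=1}^s\binom{p^u}{m_a}$ with $1\le m_a\le p^u$ and $\sum_am_a=m$. By \eqref{eq:valuation}, such a term lies in $p^N\cP_{s(d+(p-1)u)}$, where $N=\sum_a(u-v_p(m_a))$. It remains to check that $s(d+(p-1)u)\le md+(p-1)N$, which is equivalent to
\[\sum_{a=1}^s\big(d+(p-1)v_p(m_a)\big)\le\sum_{a=1}^sdm_a.\]
This holds term by term, as $d\ge1$ and $1+(p-1)v\le p^v$ for every integer $v\ge0$.
\end{proof}

\begin{proposition}\label{prop:expansion}
Let $d\ge1$ and $0\le j\le\ell$ be any integers, and let $F\in\cA_d$. Then
\[e(F/p^{\ell+1})=\sum_Q\gamma_Q\,e(Q)\qquad\text{with}\qquad\sum_Q|\gamma_Q|\le p^{(j+1)(\ell-j+1)/2},\]
where each $Q$ is a polynomial with values in $\U_{j+1}$ and degree at most $dp^{\ell-j}+(p-1)j$.
\end{proposition}

\begin{proof}
For $0\le u\le\ell-j$ let $Q_u=\binom F{p^u}/p^{j+1}$. By Lemma~\ref{lem:binomial}, $Q_u$ has degree at most $dp^u+(p-1)j$.

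We claim that the values $Q_0(x),\ldots,Q_{\ell-j}(x)$ determine $F(x)$ modulo $p^{\ell+1}$. Suppose that $a,c\in\Z$ and $v=v_p(c)\le\ell$, and put $u=\max(0,v-j)$, so that $u\le\ell-j$. Vandermonde's identity gives
\[\binom{a+c}{p^u}-\binom a{p^u}=\sum_{s=1}^{p^u}\binom cs\binom a{p^u-s}.\]
By \eqref{eq:valuation}, the term $s=p^u$ has valuation $v-u\le j$, and every other term has larger valuation. So the left side is nonzero modulo $p^{j+1}$, which proves the claim.

Hence $e(F/p^{\ell+1})=\Psi(Q_0,\ldots,Q_{\ell-j})$ for some $\Psi\colon\U_{j+1}^{\ell-j+1}\to\C$ bounded by $1$. Expand $\Psi$ in characters. Each character gives the phase of an integer combination of the $Q_u$, and the bound on the coefficients follows from Parseval's identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Take $P$ and $\epsilon_0$ from Theorem~\ref{thm:inverse}. In the representation of $P$ given by Lemma~\ref{lem:basis}, only $u\le\ell$ occurs, and the numerators over $p^{u+1}$ have degree at most $r+(p-1)(\ell-u)$. Thus $P=\alpha+F/q$ with $F\in\cA_r$. Apply Proposition~\ref{prop:expansion} with $d=r$. By the triangle inequality, $f$ has correlation at least $\epsilon_0p^{-(j+1)(\ell-j+1)/2}$ with one of the resulting phases $e(Q)$.
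\end{proof}

\section{Dimension-counting techniques}\label{sec:dimension}

In this section we estimate the codimension of certain ideals in truncated polynomial rings. These codimensions will later bound the probability that a polynomial falls in an interval of $\Z/q\Z$.

\begin{definition}\label{def:ideals}
For $\bb=(\beta_1,\ldots,\beta_n)\in\{1,\ldots,p\}^n$, let $R_\bb=\F_p[y_1,\ldots,y_n]/(y_1^{\beta_1},\ldots,y_n^{\beta_n})$. Define $\sigma_s\in R_\bb$ by
\begin{equation}\label{eq:sigma}
\sum_s\sigma_st^s=\prod_{i=1}^n\sum_{a=0}^{p-1}\frac{(y_it)^a}{a!},
\end{equation}
with $\sigma_s=0$ for $s<0$. For $1\le m\le q-1$, let $J_m$ be the ideal $(\sigma_m,\sigma_{m+1},\ldots,\sigma_{q-1})$, and put
\[g_\bb(m)=\frac{\dim R_\bb/J_m}{\dim R_\bb}-\frac mq.\]
\end{definition}

We allow $n=0$, in which case $R_\emptyset=\F_p$, $J_m=0$, and $g_\emptyset(m)=1-m/q$.

Let $\cO$ be the space of odd, $2q$-periodic functions $\Z\to\R$. Every function on $\{1,\ldots,q-1\}$ extends uniquely to an element of $\cO$, and we regard $g_\bb$ in this way. Elements of $\cO$ vanish at $0$ and $q$ and satisfy $g(q+m)=-g(q-m)$. Write $g\le g'$ if this inequality holds on $\{1,\ldots,q-1\}$, and put
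\[\langle g,g'\rangle=\sum_{m=1}^{q-1}g(m)g'(m)=\frac12\sum_{m\bmod 2q}g(m)g'(m),\qquad T_bg(m)=\frac1b\sum_{i=0}^{b-1}g(m+b-1-2i).\]
The operator $T_b$ averages over a symmetric set of shifts, so it preserves $\cO$ and is self-adjoint. The next lemma is the heart of the paper.

\begin{lemma}\label{lem:recursion}
If $\bb'$ is obtained by appending an entry $b\in\{1,\ldots,p\}$ to $\bb$, then $g_{\bb'}\le T_bg_\bb$.
\end{lemma}

\begin{proof}
Write $R=R_\bb$ and $R'=R_{\bb'}=R[y]/(y^b)$, and use primes for the objects attached to $R'$. Thus $\sigma'_s=\sum_{a=0}^{b-1}y^a\sigma_{s-a}/a!$. Fix $1\le m\le q-1$. For $0\le i<b$, let $L_i\subseteq R$ consist of all $c_i$ such that $c_0+c_1y+\cdots+c_iy^i\in J'_m$ for some $c_0,\ldots,c_{i-1}\in R$. Each $L_i$ is an ideal, and
\[\dim R'/J'_m=\sum_{i=0}^{b-1}\dim R/L_i.\]
Set
\[i_0=\max(0,m+b-q),\qquad i_1=\min(b,m),\qquad m_i=m+b-1-2i.\]
We have $i_0\le i_1$ since $b,m\le q$. If $i_1\le i<b$, then $m\le i\le q-1$. So $\sigma'_i\in J'_m$, and its leading term $y^i/i!$ shows that $L_i=R$.

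Now let $i_0\le i<i_1$, so that $1\le m_i\le q-1$. We claim that $L_i\supseteq J_{m_i}$. Fix $s$ with $m_i\le s\le q-1$, and put $d=b-1-i$ and $z=\min(i,q-1-s)$. For $A_0,\ldots,A_d\in\F_p$ consider
\[\Theta=\sum_{a=0}^dA_a\,y^{i-z+a}\,\sigma'_{s+z-a}.\]
The largest index appearing here is $s+z\le q-1$. The smallest is
\[s+z-d=\min(s-b+1+2i,\ q-b+i)\ge m,\]
because $s\ge m_i$ and $i\ge i_0$. Hence $\Theta\in J'_m$. Collecting powers of $y$, and noting that $z+d\le b-1<p$, we get
\[\Theta=\sum_{u=0}^{z+d}\frac{\Pi(u)}{u!}\,y^{i-z+u}\,\sigma_{s+z-u},\qquad\text{where}\quad\Pi(u)=\sum_{a=0}^dA_a\,u(u-1)\cdots(u-a+1).\]
The falling factorials form a basis of the polynomials of degree at most $d$, so we may choose the $A_a$ to make $\Pi(u)=\prod_{a=1}^d(u-z-a)$. All terms with $u>z$ then vanish. The term $u=z$ is $(-1)^d(d!/z!)\,y^i\sigma_s$, and $d!/z!$ is a unit of $\F_p$. Thus $\sigma_s\in L_i$, proving the claim.

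Using the trivial bound $\dim R/L_i\le\dim R$ for $i<i_0$, we conclude that
\begin{equation}\label{eq:count}
\frac{\dim R'/J'_m}{\dim R}\le i_0+\sum_{i_0\le i<i_1}\Big(\frac{m_i}q+g_\bb(m_i)\Big).
\end{equation}
Here
\[\sum_{i_0\le i<i_1}m_i=(i_1-i_0)(m+b-i_1-i_0)=(b-i_0)(m-i_0)=bm-i_0q.\]
Moreover, the $m_i$ with $0\le i<i_0$ are symmetric about $q$, and those with $i_1\le i<b$ are symmetric about $0$. So $g_\bb$ sums to zero over each of these two sets. The right side of \eqref{eq:count} is therefore $bm/q+b\,T_bg_\bb(m)$. Dividing by $b$ finishes the proof.
\end{proof}

We next pass from intervals to Fourier coefficients. For $0\le\phi\le\pi/q$, define $W_\phi\in\cO$ by
\[W_\phi(m)=\begin{cases}2\sin(\pi m/q)\sin(\pi/q-\phi)&\text{if $m$ is odd},\\2\sin(\pi m/q)\sin\phi&\text{if $m$ is even},\end{cases}\]
and for $g\in\cO$ let
\[\Phi(g)=\max_{0\le\phi\le\pi/q}\langle W_\phi,g\rangle.\]
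The functional $\Phi$ is convex. Since $W_\phi\ge0$, it is also monotone.

\begin{lemma}\label{lem:fourier}
Let $\mu$ be a probability measure on $\Z/q\Z$ and let $g\in\cO$. Suppose that $\mu(I)\le m/q+g(m)$ for every $1\le m\le q-1$ and every interval $I$ of length $m$. Then
\[\Big|\sum_a\mu(a)e(a/q)\Big|\le\Phi(g).\]
Furthermore, $\Phi(g_\emptyset)=1$.
\end{lemma}

\begin{proof}
Let $a_1,\ldots,a_q$ be the first $q$ terms of the sequence $0,1,-1,2,-2,\ldots$, so that $I_m=\{a_1,\ldots,a_m\}$ is an interval of length $m$. Given $\phi\in[0,\pi/q]$, put $c_m=\cos(2\pi a_m/q-\phi)$. Then $c_m=\cos((m-1)\pi/q+\phi)$ for odd $m$, and $c_m=\cos(m\pi/q-\phi)$ for even $m$. It follows that $c_m-c_{m+1}=W_\phi(m)$. As $\sum_mc_m=0$, summation by parts gives
\begin{equation}\label{eq:abel}
\sum_a\mu(a)\cos(2\pi a/q-\phi)=\sum_{m=1}^{q-1}W_\phi(m)\Big(\mu(I_m)-\frac mq\Big).
\end{equation}
The hypothesis is unchanged when $\mu$ is translated or reflected, so we may assume that $\sum_a\mu(a)e(a/q)$ has argument $\phi\in[0,\pi/q]$. Its modulus is then the left side of \eqref{eq:abel}, and the right side is at most $\langle W_\phi,g\rangle$.

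Finally, \eqref{eq:abel} applied to the point mass at $0$ reads $\cos\phi=\langle W_\phi,g_\emptyset\rangle$. Hence $\Phi(g_\emptyset)=1$.
\end{proof}

For $1\le b\le p$, set
\begin{equation}\label{eq:lambda}
\lambda_b=\frac{\sin(\pi b/q)}{b\sin(\pi/q)}=\frac1b\sum_{i=0}^{b-1}\cos\frac{\pi(b-1-2i)}q.
\end{equation}
Note that $\lambda_b\ge0$, since $b\le q$.

\begin{proposition}\label{prop:decay}
For every $\bb=(\beta_1,\ldots,\beta_n)\in\{1,\ldots,p\}^n$ we have $\Phi(g_\bb)\le\lambda_{\beta_1}\cdots\lambda_{\beta_n}$.
\end{proposition}

\begin{proof}
The function $\sin(\pi m/q)$ is an eigenfunction of $T_b$ with eigenvalue $\lambda_b$, and all the shifts in $T_b$ have the parity of $b-1$. So $T_bW_\phi=\lambda_bW_\phi$ for odd $b$, and $T_bW_\phi=\lambda_bW_{\pi/q-\phi}$ for even $b$. By self-adjointness, $\Phi(T_bg)=\lambda_b\Phi(g)$ for all $g\in\cO$. The result follows by induction on $n$ from Lemma~\ref{lem:recursion}, the monotonicity of $\Phi$, and $\Phi(g_\emptyset)=1$.
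\end{proof}

\section{Degree \texorpdfstring{$D_j$}{Dj} is necessary}\label{sec:necessary}

We handle all depths at once by studying the functions $F\colon\F_p^n\to\Z$ of the form
\begin{equation}\label{eq:F}
F(x)=\sum_{i=1}^n|x_i|^r+\sum_{u=0}^\ell p^uG_u(x),\qquad G_u\in\cP_{rp^u-1}.
\end{equation}
The degree restrictions are chosen so that the $G_u$ do not affect the top-degree parts of the binomial coefficients of $F$.

Let $B=\F_p[x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p)$, graded by degree. A function $H\colon\F_p^n\to\F_p$ is represented by a unique polynomial with all exponents below $p$. If $H$ has degree at most $d$, let $[H]_d\in B$ be the homogeneous part of degree $d$ of this polynomial. Replacing $x_i^p$ by $x_i$ lowers the degree, so
\begin{equation}\label{eq:multiplicative}
[HH']_{d+d'}=[H]_d[H']_{d'}\qquad\text{whenever }\deg H\le d\text{ and }\deg H'\le d'.
\end{equation}
The following fact is standard.

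\begin{lemma}\label{lem:zeros}
Suppose that functions $H_s\colon\F_p^n\to\F_p$ with $\deg H_s\le d_s$ all vanish on $X\subseteq\F_p^n$. Let $K\subseteq B$ be the ideal generated by the $[H_s]_{d_s}$. Then $|X|\le\dim B/K$.
\end{lemma}

\begin{proof}
Choose a set $\mathcal M$ of monomials giving a basis of $B/K$. Since $K$ is homogeneous, any monomial $M\in B$ of degree $d$ equals $M'+\sum_sU_s[H_s]_{d_s}$, where $M'$ is a combination of monomials of degree $d$ in $\mathcal M$, and $U_s$ is homogeneous of degree $d-d_s$. By \eqref{eq:multiplicative}, the function $M-M'-\sum_sU_sH_s$ has degree less than $d$. So $M-M'$ agrees on $X$ with a function of degree less than $d$. By induction on $d$, the monomials in $\mathcal M$ span the space of functions $X\to\F_p$, which has dimension $|X|$.
\end{proof}

Let $\tau_s\in B$ be the element obtained by substituting $y_i=x_i^r$ into the coefficient of $t^s$ on the right side of \eqref{eq:sigma}.

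\begin{lemma}\label{lem:leading}
Let $F$ be as in \eqref{eq:F} and let $s\ge0$. Then $\binom Fs\bmod p$ has degree at most $rs$, and $\big[\binom Fs\big]_{rs}=\tau_s$.
\end{lemma}

\begin{proof}
Consider power series $\sum_sH_st^s$ whose coefficients are functions $\F_p^n\to\F_p$ with $\deg H_s\le rs$. Call $\sum_s[H_s]_{rs}t^s\in B[[t]]$ the symbol of such a series. By \eqref{eq:multiplicative}, these series are closed under multiplication, and the symbol of a product is the product of the symbols. Modulo $p$ we have
\[(1+t)^F=\prod_{i=1}^n(1+t)^{|x_i|^r}\prod_{u=0}^\ell(1+t^{p^u})^{G_u},\]
so it is enough to examine each factor.

In $(1+t^{p^u})^{G_u}$ only the powers $t^{ap^u}$ occur, with coefficients $\binom{G_u}a$. By Lemma~\ref{lem:lift}, such a coefficient has degree at most $a(rp^u-1)$, which is less than $r\cdot ap^u$ for $a\ge1$. So this factor has symbol $1$.

In $(1+t)^{|x_i|^r}$ the coefficient of $t^a$ is $\binom{|x_i|^r}a$. If $ra<p$, it has degree $ra$ and leading term $x_i^{ra}/a!$. If $ra\ge p$, then, being a function of one variable, it has degree at most $p-1<ra$; in this case $x_i^{ra}=0$ in $B$. So this factor has symbol $\sum_{a=0}^{p-1}(x_i^rt)^a/a!$, as required.
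\end{proof}

Recall that $b_a=\lceil(p-a)/r\rceil$. This is the number of exponents in $\{0,\ldots,p-1\}$ congruent to $a$ modulo $r$, so $\sum_{a=0}^{r-1}b_a=p$. For $\ba\in\{0,\ldots,r-1\}^n$ put $\bb(\ba)=(b_{a_1},\ldots,b_{a_n})$ and $\omega_\ba=\prod_i(b_{a_i}/p)$. The weights $\omega_\ba$ sum to $1$. Define
\[g_n=\sum_\ba\omega_\ba\,g_{\bb(\ba)}\in\cO.\]
The convexity of $\Phi$ and Proposition~\ref{prop:decay} give
\begin{equation}\label{eq:rho}
\Phi(g_n)\le\sum_\ba\prod_{i=1}^n\frac{b_{a_i}\lambda_{b_{a_i}}}p=\rho^n.
\end{equation}

\begin{proposition}\label{prop:intervals}
Let $F$ be as in \eqref{eq:F}, and let $I\subseteq\Z/q\Z$ be an interval of length $m$, where $1\le m\le q-1$. Then
\[\Pr_{x\in\F_p^n}\big(F(x)\bmod q\in I\big)\le\frac mq+g_n(m).\]
\end{proposition}

\begin{proof}
Adding a constant to $G_0$, we may assume that $I=\{0,\ldots,m-1\}$. Let $X$ be the set of $x$ with $F(x)\bmod q\in I$. For $m\le s\le q-1$, the residue of $\binom as$ modulo $p$ depends only on $a\bmod q$, and it is zero for $0\le a<m$. Thus $\binom Fs\bmod p$ vanishes on $X$ for all these $s$. By Lemmas~\ref{lem:zeros} and~\ref{lem:leading},
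\[|X|\le\dim B/(\tau_m,\ldots,\tau_{q-1}).\]

View $B$ as a module over $\F_p[y_1,\ldots,y_n]$, with $y_i$ acting as $x_i^r$. Sorting the monomials by their exponents modulo $r$ gives a module isomorphism $B\cong\bigoplus_\ba R_{\bb(\ba)}$, under which $\tau_s$ acts as $\sigma_s$ on each summand. Hence
\[\frac{|X|}{p^n}\le\sum_\ba\frac{\dim R_{\bb(\ba)}/J_m}{p^n}=\sum_\ba\omega_\ba\Big(\frac mq+g_{\bb(\ba)}(m)\Big)=\frac mq+g_n(m).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ have depth at most $j$ and degree at most $D_j-1$. We may assume that $Q(0)=0$. By Lemma~\ref{lem:basis}, $Q$ is a sum of terms $c\prod_i|x_i|^{\nu_i}/p^{u+1}$ with $c\in\Z$, $u\le j$, and
\[\sum_i\nu_i\le D_j-1-(p-1)u\le D_u-1-(p-1)u=rp^{\ell-u}-1.\]
Such a term has the form $p^{\ell-u}G/q$ with $G\in\cP_{rp^{\ell-u}-1}$. Therefore $f_n(x)e(-Q(x))=e(F(x)/q)$ for some $F$ as in \eqref{eq:F}. By Proposition~\ref{prop:intervals}, the distribution of $F\bmod q$ satisfies the hypothesis of Lemma~\ref{lem:fourier} with $g=g_n$. Together with \eqref{eq:rho}, this gives
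\[|\E_xf_n(x)e(-Q(x))|\le\Phi(g_n)\le\rho^n.\]

By \eqref{eq:lambda}, the quantity $p\rho=\sum_ab_a\lambda_{b_a}$ is a sum of $p$ cosines. Since $r<p$ we have $b_0\ge2$, so two of these cosines equal $\cos(\pi(b_0-1)/q)\le\cos(\pi/q)$. As $1-\cos(\pi/q)\ge4/q^2$ for $q\ge2$, we obtain $\rho\le1-8/(pq^2)$.

Finally, if $r=1$ then
\[|\E_xf_n(x)|=\bigg|\frac1p\sum_{a=0}^{p-1}e(a/q)\bigg|^n=\bigg(\frac{\sin(\pi p/q)}{p\sin(\pi/q)}\bigg)^n=\rho^n.\qedhere\]
\end{proof}

\section{Sharp bounds in characteristic two}\label{sec:two}

In this section $p=2$ and $k\ge3$. Thus $r=1$, $\ell=k-2\ge1$, $q=2^{\ell+1}$, and $\rho=\cos(\pi/q)$. The idea behind Theorem~\ref{thm:optimal} is that, after a change of basis, every polynomial of degree $k-1$ looks like the phase of $f_s$ for some $s\le n$, up to terms that classical polynomials of degree less than $2^\ell$ can express.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
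Take $P$ and $\epsilon_0$ from Theorem~\ref{thm:inverse}. By Lemma~\ref{lem:basis}, in any system of linear coordinates a polynomial of degree at most $\ell+1$ has the form
\begin{equation}\label{eq:normal}
P=\alpha+\frac{\sum_ic_{ii}|x_i|+2\sum_{i<i'}c_{ii'}|x_i||x_{i'}|}q+\frac G{2^\ell}+\frac{G'}{2^{\ell-1}},
\end{equation}
with $c_{ii'}\in\{0,1\}$, $G\in\cP_1$, and $G'\in\cA_3$. The symmetric matrix $(c_{ii'})$ represents the bilinear form $(h,h')\mapsto\Delta_h\Delta_{h'}(2^{\ell-1}P)\in\U_1$, whose definition does not involve coordinates.

Let $L=0$ if some $c_{ii}$ is nonzero, and let $L=x_1$ otherwise. The form attached to $P+|L|/q$ is then not alternating. Every symmetric bilinear form over $\F_2$ that is not alternating has an orthogonal basis \cite{Alb38}. Writing \eqref{eq:normal} for $P+|L|/q$ in such a basis, we find that
\[P=\alpha+P_0+\frac G{2^\ell}+\frac{G'}{2^{\ell-1}}-\frac{|L|}q,\qquad P_0=\frac{|x_1|+\cdots+|x_s|}q,\]
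for some $s\le n$, $G\in\cP_1$, and $G'\in\cA_3$, where $L$ is still a linear form.

For every $x$ we have $\E_he(P_0(x+h))=\E_he(P_0(h))$, and this number has modulus $\rho^s\ge\rho^n$. By averaging, there is some $h$ with
\[\big|\E_xf(x)e\big(P_0(x+h)-P(x)\big)\big|\ge\epsilon_0\rho^n.\]
Since $|x_i+h_i|-|x_i|=|h_i|-2|h_i||x_i|$, the function $e(P_0(x+h)-P(x))$ is a unimodular constant times
\[e(G''/2^\ell)\cdot e(-G'/2^{\ell-1})\cdot e(|L|/q)\]
for some $G''\in\cP_1$.

We expand each factor in phases of classical polynomials, with coefficients whose absolute values sum to $O_k(1)$. For the first factor, Proposition~\ref{prop:expansion} (with $j=0$, and $\ell-1$ in place of $\ell$) does this in degree $2^{\ell-1}$. The second factor equals $1$ if $\ell=1$, and otherwise the same proposition does it in degree $3\cdot2^{\ell-2}$. The third factor is a combination of $1$ and $(-1)^L$. All of these degrees are less than $2^\ell$. Multiplying out and using the triangle inequality completes the proof.
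\end{proof}

We finish with the Boolean form of Theorem~\ref{thm:main}. Let $w(x)=|x_1|+\cdots+|x_n|$, and let $S_d=\binom wd\bmod2$ be the elementary symmetric polynomial of degree $d$ on $\F_2^n$. For $0\le m\le q$, let $I_{n,m}\subseteq\Z/q\Z$ be the interval of length $m$ that starts at $\lceil(n-m)/2\rceil$.

\begin{theorem}\label{thm:symmetric}
Let $\ell,n\ge1$ and $q=2^{\ell+1}$. As $Q$ ranges over the classical polynomials on $\F_2^n$ of degree less than $2^\ell$,
\[\max_Q\Pr_x\big(S_{2^\ell}(x)=Q(x)\big)=\Pr_x\big(w(x)\bmod q\in I_{n,2^\ell}\big)\le\frac12+2^{\ell-1}\cos(\pi/q)^n.\]
The maximum is attained by a symmetric polynomial.
\end{theorem}

\begin{proof}
Let $H_n(m)=\Pr_x(w(x)\bmod q\in I_{n,m})$. We first show that $H_n(m)=m/q+g_n(m)$ for $0\le m\le q$. This is clear if $m\in\{0,q\}$ or $n=0$. For $1\le m\le q-1$, the indicator functions of $I_{n+1,m}$ and $I_{n+1,m}-1$ have the same sum as those of $I_{n,m+1}$ and $I_{n,m-1}$. Conditioning on the last coordinate gives
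\[H_{n+1}(m)=\tfrac12\big(H_n(m+1)+H_n(m-1)\big).\]
Here $g_n=g_{(2,\ldots,2)}$, so Lemma~\ref{lem:recursion} and induction give $m/q+g_n(m)\le H_n(m)$. The reverse inequality is Proposition~\ref{prop:intervals} with $F=w$.

Given $Q$, choose $G\in\cP_{2^\ell-1}$ reducing to $Q$ modulo $2$, and let $F=w+2^\ell G$. By Lucas's theorem, $S_{2^\ell}(x)=Q(x)$ if and only if $F(x)\bmod q\in\{0,\ldots,2^\ell-1\}$. By Proposition~\ref{prop:intervals}, this has probability at most $H_n(2^\ell)$. Equality holds for
\[Q=S_{2^\ell}+\binom{w-c}{2^\ell}\bmod2,\qquad c=\Big\lceil\frac{n-2^\ell}2\Big\rceil,\]
which by Vandermonde's identity is a combination of the $S_d$ with $d<2^\ell$.

Finally, averaging Proposition~\ref{prop:intervals} over the translates of $I$ shows that $g_n\ge0$. So \eqref{eq:rho} gives
\[2\sin(\pi/q)\,g_n(2^\ell)=W_{\pi/q}(2^\ell)\,g_n(2^\ell)\le\Phi(g_n)\le\cos(\pi/q)^n.\]
The stated bound follows because $\sin(\pi/q)\ge2/q=2^{-\ell}$.
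\end{proof}

\end{document}
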